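\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\br}{\mathbb R}
\newcommand{\s}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\CT}{\mathcal T}
\newcommand{\CK}{\mathcal K}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\vz}{\mathbf z}
\newcommand{\vt}{\boldsymbol\tau}
\newcommand{\dd}{\mathrm d}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\e}{\epsilon}

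\title{Sharp strength of non-linear artifacts in cone beam CT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Sobolev strength of beam hardening artifacts in cone-beam CT with sources on a smooth curve $\gamma$. Webber and Katsevich proved that the artifact of a non-degenerate double tangent ray is one derivative smoother than the reconstructed jumps, provided the Bolker condition holds and the data are cut off near that ray. We estimate the whole filtered back projection without these restrictions. Suppose the rays have contact of order at most $k\ge2$ with the discontinuity surface $\s$. Away from the singularities predicted by the linear theory, the reconstruction is then $2/k$ derivatives smoother than the jumps. The rays may have any number of tangencies, the Bolker condition may fail, and for finite $k$ the surface may have ridges and vertices. The gain $2/k$ is optimal for every $k$, and a flat face can create an artifact as strong as a true edge. For a generic smooth surface, convex or not, the gain is one derivative. Our only condition on $\gamma$ is that its tangent lines are not tangent to $\s$, and we show that it cannot be dropped.
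\end{abstract}

\section{Introduction}
This paper gives sharp bounds for the artifacts that beam hardening creates in cone-beam CT. The bounds hold for the complete reconstruction, and they cover the degenerate rays that a scan of a general object contains.

An X-ray tube emits photons over a range of energies $E$, and the attenuation coefficient $\mu(\vx,E)$ depends on $E$. If $P(E)$ is the effective spectrum, the measurement along a ray $L$ is
\be\label{intro model}
\CR\mu(L)=-\log\int_0^{E_{\rm mx}}P(E)\exp\Big(-\int_L\mu(\vx,E)\Big)\dd E .
\ee
In cone-beam CT the rays issue from a curve $\gamma\subset\br^3$. We take $\mu$ to be piecewise smooth with jumps across a surface $\s$. Filtered back projection (FBP) forms $R^*\CP\CR\mu$, where $R$ is the linear cone beam transform and $\CP$ is a filter of order $p$. With linear data, the singularities of the result lie in $N^*\s\cup\Lambda$, where $\Lambda$ is caused by the failure of the Bolker condition \cite{GU,K99,FLU}. A regularly visible jump is reconstructed in $H^\al$ for $\al<\frac32-p$. Every singularity outside $N^*\s\cup\Lambda$ is due to the non-linearity of \eqref{intro model}.

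Such artifacts have mostly been studied in the plane. Park, Choi and Seo \cite{PCS} located them, and Palacios, Uhlmann and Wang \cite{PUW} computed their order on double tangents. Wang and Zou \cite{WZ} allowed simple inflection points and proved conormal regularity based on $H^{-1/2}$, leaving the precise order aside. Katsevich \cite{K25} treated a broad spectrum and found the leading singularity along double tangents. Chihara \cite{Chi} considered geodesic transforms of strictly convex bodies, and Webber and Holman \cite{WH} a non-linear cone transform.

The closest work is that of Webber and Katsevich \cite{WK}, who treated sources on a curve. Their main result \cite[Theorem 7.2 and Corollary 7.3]{WK} says that the artifact is conormal of order $-\frac{13}4+p$. It therefore lies in $H^\al$ for $\al<\frac52-p$, a gain of one derivative over the jumps. They assume that the data are cut off near one ray, that this ray has exactly two tangencies, that both normal curvatures are non-zero, and that neither tangent plane is tangent to $\gamma$. They also treat simple ridges. A dimension count shows that rays violating these hypotheses cannot be avoided in general. Triple tangents, and double tangents at which the Bolker condition fails, occur at isolated rays. For non-convex bodies the normal curvature vanishes along curves of rays.

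It is natural to ask whether the gain of one derivative survives without these hypotheses. We show that only the curvature matters, and we find exactly how. If the rays have contact of order at most $k\ge2$ with $\s$, then
\be\label{intro main}
R^*\CP\CR\mu\in H^\al\ \text{ microlocally outside }N^*\s\cup\Lambda,\qquad \al<\frac32+\frac2k-p
\ee
(Theorem \ref{thm:main}). For $k=2$, for instance for any collection of disjoint smooth bodies of positive curvature, this is the exponent of \cite{WK}. For generic smooth surfaces, where $k$ can be as large as $4$, we still obtain every $\al<\frac52-p$. On the other hand, for each $2\le k\le\infty$ there is an object for which \eqref{intro main} fails at the endpoint (Theorem \ref{thm:sharp}). We assume that tangent lines of $\gamma$ are not tangent to $\s$. This holds for a circle or a helix surrounding the object. Without it half a derivative is lost, and this loss is also sharp.

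The calculus of paired Lagrangian distributions used in \cite{WK} does not apply to degenerate rays. Instead, we integrate by parts two or three times, which bounds the data by Jacobians of the points where a ray crosses $\s$. This step is modeled on the computation of the Fourier transform of a polytope by descending through its faces with Stokes' theorem (see \cite{DLR}). We then show that such a Jacobian is as integrable as the derivative of a single crossing point. For a single root of a polynomial, the exponent $k/(k-1)$ is that of Parusi\'nski and Rainer \cite{PR}. Our reduction to semialgebraic sets by Taylor approximation follows Yomdin's method \cite{YC}.

Sections \ref{sec:defs} and \ref{sec:model} contain definitions, the model and the linear theory. The Jacobian estimate is in Section \ref{sec:jac}. We study the data near arbitrary rays in Section \ref{sec:data}, and for generic surfaces in Section \ref{sec:gen}. The main theorem is proved in Section \ref{sec:recon}, and its sharpness in Section \ref{sec:sharp}.

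\section{Definitions}\label{sec:defs}
We write $\xi\Theta$ for the pairing of a covector with a vector, $|A|$ for Lebesgue measure, $\mathcal H^m$ for Hausdorff measure, and $\theta$ for the Heaviside function. We put $\hat g(\eta)=\int e^{-i\eta\vy}g\,\dd\vy$, $\langle\eta\rangle=(1+|\eta|^2)^{1/2}$ and $1/\infty=0$.

\begin{definition}
A distribution $g$ is in $H^\al$ at $(\vy_0,\eta_0)$ if $\langle\eta\rangle^\al\widehat{\chi g}\in L^2(\CK)$ for some cutoff $\chi$ with $\chi(\vy_0)\ne0$ and some open cone $\CK\ni\eta_0$. We write $H^{\al-}$ if this holds for all exponents less than $\al$. It holds uniformly for a family if $\chi$ and $\CK$ can be fixed and the norms are bounded.
\end{definition}

A Fourier integral operator (FIO) of order $m$ associated with a local canonical graph maps $H^\al$ to $H^{\al-m}$ microlocally. If it is elliptic, it has a microlocal inverse of order $-m$ \cite[Section 25.3]{H4}. We also need the sublevel set estimate \cite{CCW}: if $j\ge1$ and $|\phi^{(j)}|\ge c>0$ on an interval $J$, then
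\be\label{sublevel}
|\{\tau\in J:|\phi(\tau)|\le r\}|\le C_j(r/c)^{1/j}.
\ee

A semialgebraic set has \emph{complexity} at most $D$ if it is described by at most $D$ polynomial equations and inequalities of degree at most $D$. The complexity of a map is that of its graph. We use the following facts \cite{vdD,YC}.
\begin{enumerate}
\item A set defined from semialgebraic sets by a first order formula is semialgebraic.
\item A semialgebraic set is a finite union of connected semialgebraic $C^1$ manifolds.
\item A semialgebraic map has a semialgebraic right inverse on its image.
\item A semialgebraic subset of $\br^n\times\br^n$ with finite fibers over the first factor is, off a null set in that factor, a finite disjoint union of graphs of semialgebraic $C^1$ maps on open sets.
\end{enumerate}
In each case, the number and complexity of the resulting objects are bounded in terms of the complexity and dimension of the given ones.

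\section{Physical model}\label{sec:model}
Let $\gamma$ be parameterized by $y(s)$, $s\in I$, where $I$ is an open interval or a circle and $y'\ne0$. Let $X\subset\br^3$ be a bounded open set whose closure misses $\gamma$. For $\vy=(s,\Theta)\in Y=I\times S^2$ put $L_\vy=\{y(s)+t\Theta:t>0\}$, and let $Rf(\vy)$ be the integral of $f$ over $L_\vy$. The spectrum $P\ge0$ is integrable with positive integral. We regard $\mu$ as a function of $\vx$ with values in $B=L^\infty(P\,\dd E)$. Then
\be\label{model}
\CR\mu=G(R\mu),\qquad G(u)=-\log\int Pe^{-u}\dd E .
\ee
The function $G$ is smooth on $B$, and each of its derivatives is bounded on bounded sets.

\begin{assumption}\label{ass:mu}
The function $\mu$ has compact support in $X$ and is smooth outside a compact set $\s$. Near each $\vx_0\in\s$ there are smooth functions $F_1,\dots,F_l$, vanishing at $\vx_0$ and with independent differentials, such that $\s\subset\bigcup_j\{F_j=0\}$ and
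\be\label{mu local}
\mu=\sum_{J\subset\{1,\dots,l\}}\Phi_J\prod_{j\in J}\theta(F_j),
\ee
where the $\Phi_J$ are smooth with values in $B$.
\end{assumption}

We fix such a representation at each $\vx_0$ and let $N^*_{\vx_0}\s$ be the span of the $\dd F_j(\vx_0)$. The cases $l=1,2,3$ describe faces, ridges and vertices. We call $\s$ \emph{smooth} if it is a closed embedded surface and $l=1$ everywhere. As in \cite{WK}, a ray is \emph{tangent} to $\s$ at $\vx_0$ if a non-zero element of $N^*_{\vx_0}\s$ annihilates its direction.

\begin{definition}
The order of contact of $L_\vy$ with $\s$ at $\vx_0$ is the largest order of vanishing at $\vx_0$ of the functions $F_j|_{L_\vy}$. We let $k(\vy)\in[2,\infty]$ be the supremum of $2$ and the orders of contact along $L_\vy$.
\end{definition}

For smooth $\s$, the equality $k(\vy)=2$ says that the normal curvature along $L_\vy$ is non-zero at every tangency.

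\begin{assumption}\label{ass:curve}
No ray $L_\vy$ with $\Theta$ parallel to $y'(s)$ is tangent to $\s$.
\end{assumption}

Assumption \ref{ass:mu} is in force throughout. We will say when Assumption \ref{ass:curve} is used.

\subsection{Analysis of $R$}
The operator $R$ and its adjoint
\[
R^*h(\vx)=\int_I h\Big(s,\frac{\vx-y(s)}{|\vx-y(s)|}\Big)\frac{\dd s}{|\vx-y(s)|^2}
\]
are elliptic FIOs of order $-1/2$ \cite{GU}. The canonical relation $\cC$ of $R$ relates $(\vx,\xi)$ to $(\vy,\eta)$ when
\be\label{canon}
\vx=y(s)+t\Theta,\quad t>0,\quad \xi\Theta=0,\quad \eta=(\eta_s,\eta_\Theta)=(\xi y'(s),t\xi).
\ee
Such a covector $\eta$ is \emph{critical} if $\eta_s=0$. We set $\Sigma=\cC(N^*\s)$ and
\[
\Lambda=\{(\vx,\xi):\ \vx,\vz\in L_\vy,\ \xi\in N_\vz^*\s,\ \xi\Theta=\xi y'(s)=0\ \text{ for some }\vy,\vz\}.
\]

\begin{lemma}\label{lem:back}
Let $(\vx_0,\xi_0)\in T^*X\setminus0$ and $h\in\mathcal E'(Y)$.
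\begin{enumerate}
\item If $(\vx_0,\xi_0)\notin N^*\s\cup\Lambda$, then $\cC(\vx_0,\xi_0)$ is disjoint from $\Sigma$.
\item If $h\in H^\al$ at the non-critical points of $\cC(\vx_0,\xi_0)$ and $h\in H^{\al+1/2}$ at the critical ones, then $R^*h\in H^{\al+1/2}$ at $(\vx_0,\xi_0)$.
\item If $h\notin H^\al$ at one non-critical point of $\cC(\vx_0,\xi_0)$ and $h$ is microlocally smooth at all the other points, then $R^*h\notin H^{\al+1/2}$ at $(\vx_0,\xi_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $(\xi_0y',t_0\xi_0)=(\xi y',t\xi)$, then $\xi$ is parallel to $\xi_0$, and either $t=t_0$ or $\xi_0y'=0$. This proves (1).

Where $\eta_s\neq0$, we recover $t=\eta_\Theta y'/\eta_s$ and $\xi=\eta_\Theta/t$ smoothly from $(\vy,\eta)$. So $\cC$ is a local canonical graph there. Moreover, $R$ and $R^*$ map $H^\al_{\rm comp}$ to $H^\al_{\rm loc}$ for integers $\al\ge0$, by differentiation under the integral sign. Duality and interpolation extend this to all real $\al$. The part of $\cC(\vx_0,\xi_0)$ over the support of $h$ is compact. A microlocal partition of unity and the H\"ormander--Sato lemma now give (2) and (3).
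\end{proof}

\section{Jacobians of the crossing points}\label{sec:jac}
Near a tangency of order $k$, a crossing point depends on the ray like a $k$-th root. One expects its derivative to be in $L^q$ only for $q<k'=k/(k-1)$. We show here that Jacobians of several crossing points have the same integrability, with no transversality hypothesis.

\begin{lemma}\label{lem:semi}
Let $2\le k<\infty$ and $1\le q<k'$. Let $W$ be an open subset of a unit cube in $\br^n$, and let $T:W\to\br^n$ be a semialgebraic $C^1$ map of complexity at most $D$. Suppose that
\be\label{holder}
|T_i(A)|\le M(\operatorname{diam}A)^{1/k}
\ee
for all $i$ and all semialgebraic $A\subset W$. Then $\|\det\dd T\|_{L^q(W)}\le C(n,k,q,D,M)$.
\end{lemma}
\begin{proof}
The components of $\tilde T=(T,\mathrm{id})$ also satisfy \eqref{holder}, after $M$ is enlarged. Let $\sigma_1\ge\dots\ge\sigma_n\ge1$ be the singular values of $\dd\tilde T$. For $\la_1,\dots,\la_n\ge1$, let $W_\la$ be the set where $\sigma_j\ge\la_j$ for all $j$. We claim that every semialgebraic $Z\subset W_\la$ of dimension at most $m$ satisfies
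\be\label{claim}
\mathcal H^m(Z)\le C\prod_{j>n-m}\la_j^{-k'},
\ee
where $C$ also depends on the complexity of $Z$. Since $|\det\dd T|\le\sigma_1\cdots\sigma_n$, the lemma follows from the case $m=n$ by summing over dyadic $\la_j$.

For $m=0$, the set $Z$ has boundedly many points. Let $m\ge1$ and $\la_*=\la_{n-m+1}$. We may assume that $Z$ is a $C^1$ manifold of dimension $m$. At a point of $Z$, choose a set $A$ of $m$ coordinates for which the projection of the tangent space has the largest Jacobian. By Cramer's rule, the tangent basis $(e_a)_{a\in A}$ dual to these coordinates has $1\le|e_a|\le\sqrt n$. The tangent space contains a unit vector which $\dd\tilde T$ stretches by at least $\sigma_{n-m+1}$. Hence $|\dd\tilde T_i\,e_a|\ge c\la_*$ for some $i$ and $a$, with $c=c(n)$.

It suffices to estimate the set $Z'$ of points where a fixed triple $(A,a,i)$ has these properties. After removing a set of lower dimension, $Z'$ is open in $Z$. Let $\pi$ be the projection onto the coordinates in $A\setminus\{a\}$. Each fiber of $\pi|_{Z'}$ consists of boundedly many curves tangent to $e_a$. On such a curve, of length $\ell$, the function $\tilde T_i$ is monotone with speed at least $c\la_*/\sqrt n$. By \eqref{holder}, $\la_*\ell\le C\ell^{1/k}$, so $\ell\le C\la_*^{-k'}$. The Jacobian of $\pi|_{Z'}$ is bounded below, and the coarea formula gives
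\[
\mathcal H^m(Z')\le C\la_*^{-k'}\mathcal H^{m-1}(\pi Z').
\]
Let $Z''\subset Z'$ be the image of a semialgebraic right inverse of $\pi|_{Z'}$. It has dimension at most $m-1$, and $\mathcal H^{m-1}(\pi Z')\le\mathcal H^{m-1}(Z'')$. Induction proves \eqref{claim}.
\end{proof}

We now pass to smooth functions, at the price of an arbitrarily small power.

\begin{lemma}\label{lem:jac}
Let $U\subset\br^n$ be a compact cube and let $J_1,\dots,J_n$ be compact intervals. Let $F_i$ be smooth on $U\times J_i$, and put
\[
m_\e(\vy)=\e^{-n}\int_{\{\vt\in\prod J_i:\ |F_i(\vy,\tau_i)|\le\e\ \forall i\}}\big|\det\big(\dd_\vy F_i(\vy,\tau_i)\big)_{i\le n}\big|\,\dd\vt .
\]
Suppose either that $2\le k<\infty$, $\sum_{j=0}^k|\pa_\tau^jF_i|\ge c>0$ for all $i$, and $1\le q<k'$, or that $k=\infty$ and $q=1$. Then for every $\delta>0$,
\[
\|m_\e\|_{L^q(U)}\le C\e^{-\delta},\qquad 0<\e<1.
\]
The constant depends on the $F_i$ only through $c$ and bounds for finitely many derivatives.
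\end{lemma}
\begin{proof}
We may assume that $\e$ is small. Divide $U\times\prod J_i$ into $O(\e^{-2n\delta})$ boxes of side at most $\e^\delta$. On each box, approximate $F_i$ by a Taylor polynomial $Q_i$ whose degree $D$ is independent of $\e$. We take $D$ so large that the error is at most $\e^{n+1}$ in $C^k$ (in $C^1$ if $k=\infty$). The box contributes at most $C+2^n\tilde m_{2\e}$ to $m_\e$, where $\tilde m$ is formed from the $Q_i$ on that box. As $\delta$ is arbitrary, it suffices to bound $\|\tilde m_{2\e}\|_{L^q}$ by a constant.

Let $k=\infty$. For fixed $\vt$, B\'ezout's theorem shows that $\vy\mapsto(Q_i(\vy,\tau_i))_i$ takes each value at no more than $D^n$ regular points. The area formula gives $\|\tilde m_{2\e}\|_{L^1}\le C$.

Let $k<\infty$. For each $i$ there is $j\le k$ such that $|\pa_\tau^jQ_i|$ is bounded below on the box. If $j=0$ for some $i$, then $\tilde m_{2\e}=0$. Otherwise we substitute $a_i=Q_i(\vy,\tau_i)$. This shows that $\tilde m_{2\e}(\vy)$ is a constant times the average over $|a_i|\le2\e$ of
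\[
\sum\frac{|\det(\dd_\vy Q_i(\vy,\tau_i))|}{\prod_i|\pa_\tau Q_i(\vy,\tau_i)|},
\]
where the sum is over the tuples of simple roots of $Q_i(\vy,\tau_i)=a_i$ in the box. Fix $a$. Off a null set, these tuples are the values of boundedly many semialgebraic $C^1$ maps $T$, and the summand is $|\det\dd T|$. If $A$ lies in the domain of $T$ and $\vy_1\in A$, then $|Q_i(\vy_1,\tau)-a_i|\le C\operatorname{diam}A$ for all $\tau\in T_i(A)$. So \eqref{sublevel} implies \eqref{holder}, and Lemma \ref{lem:semi} and Minkowski's inequality finish the proof.
\end{proof}

\section{Singularities due to non-linearity -- arbitrary rays}\label{sec:data}
We first estimate a general class of functions, which we will also need after rescaling. We then show that $\CR\mu$ belongs to it.

\begin{definition}\label{def:system}
A system at $\vy_0\in\br^d$ is a finite disjoint union $\CT$ of compact intervals, each carrying finitely many (possibly no) smooth functions $F_j(\vy,\tau)$ with $\dd_\vy F_j(\vy_0,\tau)$ linearly independent. It has type at most $k$ if every zero of every $F_j(\vy_0,\cdot)$ has order at most $k$. Its data are the functions
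\be\label{data}
g(\vy)=G\Big(\vy,\int_\CT w(\vy,\tau)b(\vy,\tau)\,\dd\tau\Big),\qquad b=\prod_j\theta(F_j).
\ee
Here $w$ is smooth with values in $B$, and $G$ is any smooth scalar function whose derivatives are bounded on bounded sets.

The system has property $(V_n)$ at $\eta_0$ if there is a vector field $V$ near $\vy_0$, depending smoothly on $\vt\in\CT^n$, such that $VF_j(\cdot,\tau_i)=0$ for all $i,j$, and $\eta_0V\ne0$ at $\vy_0$.
\end{definition}

Property $(V_0)$ always holds, and $(V_2)$ implies $(V_1)$. Property $(V_1)$ holds if, for each $\tau$, the covector $\eta_0$ is not in the span of the $\dd_\vy F_j(\vy_0,\tau)$. Indeed, we can take for $V$ the orthogonal projection of $\eta_0$ onto their common kernel. Below, ``uniformly'' means that the system is fixed while $w$ and $G$ range over bounded sets. A smooth $B$-valued term added to the integral in \eqref{data} can be absorbed in $G$.

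\begin{proposition}\label{prop:key}
Let $2\le N\le d\le3$ and $2\le k\le\infty$. If a system has type at most $k$ and property $(V_{N-1})$ at $\eta_0$, then its data are uniformly in $H^{N(\frac12+\frac1k)-}$ at $(\vy_0,\eta_0)$. If $(V_1)$ holds and $G$ is affine in its second argument, the data are uniformly in every $H^\al$ there.
\end{proposition}
\begin{proof}
The last claim follows by repeated integration by parts with the field $V(\cdot,\tau)$, which annihilates $b(\cdot,\tau)$.

For the first claim, let $\chi$ be a cutoff supported in a small cube $U$ about $\vy_0$, and let $\varphi$ be a cutoff near $\eta_0$. We choose them so that $\zeta V\ne0$ on $U$ for $\zeta\in\operatorname{supp}\varphi$, for each of the fields $V$. It suffices to prove that for all $\delta>0$ and $\la\ge2$,
\be\label{goal}
\|\varphi(D/\la)(\chi g)\|_{L^2}\le C_\delta\la^{-N(\frac12+\frac1k)+\delta}.
\ee
Let $\theta_1$ be smooth, non-decreasing and equal to $\theta$ outside $[-1,1]$. Define $b_\e$ and $g_\e$ by replacing $\theta$ with $\theta_\e=\theta_1(\cdot/\e)$. As $\dd_\vy F_j\ne0$, the bounded function $g-g_\e$ has $L^1(U)$ norm $O(\e)$. We take $\e=\la^{-6}$. Then $\|g-g_\e\|_{L^2(U)}=O(\la^{-3})$, and we may replace $g$ by $g_\e$.

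For $b\in L^1(\CT)$ and $\vt\in\CT^n$, put
\[
\mathcal G_n(\vy,b,\vt)=D_u^nG\Big(\vy,\int_\CT w(\vy,\tau)b(\tau)\dd\tau\Big)[w(\vy,\tau_1),\dots,w(\vy,\tau_n)].
\]
Let $g_{n,\beta}(\vy,\vt)$ be the value of $\pa_\vy^\beta\mathcal G_n$ at $b=b_\e(\vy,\cdot)$. These functions are bounded independently of $\e$, and $g_{0,0}=g_\e$. By the chain rule,
\be\label{chain}
\dd_\vy g_{n,\beta}=\sum_{j}g_{n,\beta+e_j}\dd y_j+\int_\CT g_{n+1,\beta}(\vy,\vt,\tau_{n+1})\,\dd b_{n+1}\,\dd\tau_{n+1},
\ee
where $\dd b_i$ stands for $\dd_\vy b_\e(\vy,\tau_i)$. Let $\omega=\dd b_1\wedge\dots\wedge\dd b_n$, with components $\omega_A$, $|A|=n$. A \emph{term of degree $n$} is an integral
\[
\int_{\CT^n}\int_Ue^{-i\la\zeta\vy}\,a(\vy,\zeta,\vt)\,g_{n,\beta}\,\omega_A\,\dd\vy\,\dd\vt,
\]
where $a$ is smooth, is supported over $\operatorname{supp}\chi$, and does not depend on $\la$, $G$ or $w$. Thus $\widehat{\chi g_\e}(\la\zeta)$ is a term of degree $0$.

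Let $n<N$, and let $V$ be the field from $(V_n)$. Integrating by parts, we replace the amplitude $a\,g_{n,\beta}\,\omega_A$ with
\[
\frac1{i\la}\operatorname{div}\Big(\frac{a\,g_{n,\beta}\,\omega_A}{\zeta V}\,V\Big).
\]
The form $\omega$ is closed and $\iota_V\omega=0$, so its Lie derivative along $V$ vanishes. Hence $V\omega_A$ is a combination of the components of $\omega$ with smooth coefficients. When $V$ falls on $g_{n,\beta}$, we use \eqref{chain} and the identity
\[
(Vb_{n+1})\,\omega=\iota_V(\dd b_{n+1}\wedge\omega).
\]
So a term of degree $n$ equals $\la^{-1}$ times a finite sum of terms of degrees $n$ and $n+1$. After $N$ steps, $\widehat{\chi g_\e}(\la\zeta)$ is $\la^{-N}$ times a sum of terms of degree at most $N$. Inverting the Fourier transform, we obtain
\be\label{pointwise}
|\varphi(D/\la)(\chi g_\e)|\le C\la^{-N}\sum_{n\le N}\sum_{|A|=n}K_\la*m_A,
\ee
where
\[
m_A=\mathbf 1_U\int_{\CT^n}|\omega_A|\,\dd\vt,\qquad K_\la(\vy)=\prod_{j=1}^d\frac{\la}{(1+\la|y_j|)^2}.
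\]

We have $|\theta_\e'(r)|\le C\e^{-1}\mathbf 1_{|r|\le\e}$. So, with the variables outside $A$ frozen, $m_A$ is bounded by a sum of functions of the kind treated in Lemma \ref{lem:jac}. Its $L^q$ norm in the variables of $A$ is therefore $O(\la^\delta)$ for every $\delta>0$. Young's inequality, from $L^q$ to $L^2$ in these $n$ variables and from $L^2$ to $L^2$ in the others, gives
\[
\|K_\la*m_A\|_{L^2}\le C\la^{n(\frac1q-\frac12)+\delta}.
\]
Here $q\le2$, $n\le N$, and $1/q$ is as close as we wish to $1-1/k$. Together with \eqref{pointwise}, this proves \eqref{goal}.
\end{proof}

The next theorem shows that the data are smoother exactly at the covectors where $R^*$ may fail to gain half a derivative.

\begin{theorem}\label{thm:data}
Let $(\vy_0,\eta_0)\in(T^*Y\setminus0)\setminus\Sigma$ and $k=k(\vy_0)$. If $k=\infty$, assume that $\s$ is smooth. Then $\CR\mu\in H^{(1+\frac2k)-}$ at $(\vy_0,\eta_0)$. If $\eta_0$ is critical and $\Theta_0$ is not parallel to $y'(s_0)$, then $\CR\mu\in H^{(\frac32+\frac3k)-}$ there.
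\end{theorem}
\begin{proof}
We write $\CR\mu$ in the form \eqref{data} and verify $(V_1)$ and $(V_2)$.

If $k<\infty$, then $L_{\vy_0}\cap\s$ is finite. Up to a function which is smooth near $\vy_0$, the transform $R\mu$ is a sum of integrals over short disjoint pieces of the ray, one around each intersection point $\vx$. On such a piece we use a new variable of integration $\tau$. It is one of the $F_j$ with $\dd F_j(\vx)\Theta_0\ne0$ if there is one, and the linear function $\langle\,\cdot\,,\Theta_0\rangle$ otherwise. In the first case, the factor $\theta(\tau)$ only restricts the range of integration. Each summand of \eqref{mu local} gives one interval of $\CT$. As functions of $(\vy,\tau)$, the remaining $F_j$ satisfy
\be\label{nu}
\dd_\vy F_j=(\xi_jy'(s),t\xi_j),\qquad \xi_j=\dd F_j-\frac{\dd F_j\Theta}{\dd\tau\,\Theta}\,\dd\tau,\qquad \xi_j\Theta=0.
\ee
At $\vx$, the $\xi_j$ form a basis of $N_\vx^*\s\cap\Theta_0^\perp$. So the $\dd_\vy F_j$ are independent, and their span omits $\eta_0$ because $(\vy_0,\eta_0)\notin\Sigma$. Both properties persist on short pieces. We obtain a system of type at most $k$ with property $(V_1)$.

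If $k=\infty$, take one defining function $F$ of $\s$ and $\tau=\langle\,\cdot\,,\Theta_0\rangle$. The set of tangencies on $L_{\vy_0}$ is compact. Cover it by the interiors of finitely many disjoint compact pieces on which $\dd_\vy F$ and $\eta_0$ are independent. The remaining crossings are transversal and contribute a smooth function. We again have $(V_1)$, and Proposition \ref{prop:key} with $N=2$ proves the first claim.

Now let $\eta_0=(0,\xi_0)$, where $\xi_0\Theta_0=\xi_0y'(s_0)=0$. Each piece carries at most one remaining function $F$. Otherwise $N_\vx^*\s$ would contain $\Theta_0^\perp$, hence $\xi_0$, and $(\vy_0,\eta_0)$ would be in $\Sigma$. Let $e\ne0$ be the component of $y'(s_0)$ orthogonal to $\Theta_0$. The kernel of $\eta_0$ has the basis $(1,0)$, $(0,e)$. By \eqref{nu}, the covector $\nu_\tau=\dd_\vy F(\vy_0,\tau)$ takes the values $\xi e$ and $t\,\xi e$ on this basis. Here $\xi e\ne0$, since $\nu_\tau$ is not a multiple of $\eta_0$. Therefore, for any two parameters,
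\be\label{det}
\det(\eta_0,\nu_{\tau_1},\nu_{\tau_2})=c\,(\xi(\tau_1)e)\,(\xi(\tau_2)e)\,\big(t(\tau_2)-t(\tau_1)\big),\qquad c\ne0.
\ee
If $\tau_1$ and $\tau_2$ belong to different pieces, let $V$ be the cross product $\dd_\vy F(\vy,\tau_1)\times\dd_\vy F(\vy,\tau_2)$. If they belong to the same piece, divide this cross product by $\tau_2-\tau_1$. The quotient is smooth across the diagonal, and $\eta_0V\ne0$ by \eqref{det}, as $\dd t/\dd\tau\neq0$. If one of the two intervals carries no function, use the field from $(V_1)$ for the other. Thus $(V_2)$ holds, and Proposition \ref{prop:key} with $N=3$ proves the second claim.
\end{proof}

\section{Singularities due to non-linearity -- generic surfaces}\label{sec:gen}
Generic non-convex surfaces have rays with contact of order three or four. We now show that these rays cause no loss. In this section $\s=\{F=0\}$ is smooth, and $f(\vy,t)=F(y(s)+t\Theta)$.

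\begin{definition}\label{def:gen}
The surface $\s$ is generic if, for every $\vy$, the multiple zeros $t_i$ of $f(\vy,\cdot)$ have finite orders $k_i$, and the covectors $\dd_\vy\pa_t^jf(\vy,t_i)$, for all $i$ and $0\le j\le k_i-2$, are linearly independent.
\end{definition}

In particular $\sum(k_i-1)\le3$. The possible patterns $(k_i)$ are $(2)$, $(2,2)$, $(2,2,2)$, $(3)$, $(3,2)$ and $(4)$. The following lemma justifies the name.

\begin{lemma}
For any $\gamma$ and $F$, and almost every polynomial $Q$ of degree at most $7$, the function $F+Q$ satisfies the condition of Definition \ref{def:gen} in $X$.
\end{lemma}
\begin{proof}
Fix integers $\kappa_i\ge2$ with $\sum(\kappa_i-1)\le4$, so that $\sum\kappa_i\le8$. Consider the map which sends $Q$, $\vy$ and distinct $t_i$ to the numbers $\pa_t^j(F+Q)(y(s)+t_i\Theta)$, $j<\kappa_i$. By Hermite interpolation it is a submersion in $Q$. By Sard's theorem, for almost every fixed $Q$, zero is a regular value for all choices of the $\kappa_i$. If $\sum(\kappa_i-1)=4$, the target has larger dimension than the source, so there are no zeros. Hence $\sum(k_i-1)\le3$. Now take $\kappa_i=k_i$. The components with $j\le k_i-2$ have vanishing $t_i$-derivatives, so their $\vy$-differentials are independent.
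\end{proof}

\begin{theorem}\label{thm:gen}
Let $\s$ be generic and $(\vy_0,\eta_0)\in(T^*Y\setminus0)\setminus\Sigma$. Then $\CR\mu\in H^{2-}$ at $(\vy_0,\eta_0)$. If $\eta_0$ is critical and $\Theta_0$ is not parallel to $y'(s_0)$, then $\CR\mu\in H^{\frac52-}$ there.
\end{theorem}
\begin{proof}
Theorem \ref{thm:data} gives the first claim when $k(\vy_0)=2$ and the second when $k(\vy_0)\le3$. We treat the remaining cases by rescaling. All the estimates below are uniform for data of the form \eqref{data}.

Near a zero of order $k$, apply the Malgrange preparation theorem \cite[Theorem 7.5.5]{H1} and translate $t$ by a smooth function of $\vy$. Then $f$ is a non-vanishing function $e(\vy,\tau)$ times
\[
P_k(c,\tau)=\tau^k+c_{k-2}\tau^{k-2}+\dots+c_1\tau+c_0 .
\]
At $\vy_0$ we have
\be\label{prep}
\dd_\vy f=e\sum_{j\le k-2}\tau^j\dd c_j+O(\tau^{k-1}).
\ee
By genericity, the coefficients of the polynomials at all the tangencies are therefore part of a coordinate system centered at $\vy_0$. The fiber of $\Sigma$ over $\vy_0$ consists of the multiples of the covectors $\dd c_0$, one for each tangency.

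\emph{Step 1: rescaling.} Let $k\in\{3,4\}$, and let $g$ be data of the system $P_k$ at $0\in\br^{k-1}$. Write the integral in \eqref{data} as $u_0+v$, where $u_0$ is smooth and
\[
v=\int w\,[\theta(P_k)-\theta(\tau^k)]\,\dd\tau .
\]
The function $g_0=G(c,u_0)+D_uG(c,u_0)v$ is microlocally smooth at $c=0$ away from $\pm\dd c_0$, by the last claim of Proposition \ref{prop:key}. It remains to study $g_1=g-g_0$.

Let $\delta_\rho c=(\rho^kc_0,\dots,\rho^2c_{k-2})$, a map with determinant $\rho^h$, where $h=2+\dots+k$. On a fixed compact annulus $\mathcal A$ about the origin,
\[
v(\delta_\rho c)=\rho\int_{|\tau|\le C}w(\delta_\rho c,\rho\tau)\,[\theta(P_k(c,\tau))-\theta(\tau^k)]\,\dd\tau .
\]
By Taylor's formula, the functions $g_\rho=\rho^{-2}g_1\circ\delta_\rho$ are data of the system $P_k$ on $|\tau|\le C$, with $w$ and $G$ in bounded sets. At points of $\mathcal A$ this system has type at most $k-1$. For a cutoff $\chi$ with small support, a dyadic partition of unity gives
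\[
\chi g_1=\sum_{\rho=2^{-j}\le\rho_0}\rho^2(\chi_\rho g_\rho)\circ\delta_\rho^{-1},
\]
where the $\chi_\rho$ are bounded in $C_c^\infty(\mathcal A)$. Suppose that $\CK$ is a cone on which $\langle\eta\rangle\le C\rho^{-a}\langle\delta_\rho\eta\rangle$. Suppose also that $\delta_\rho\CK$ lies in a fixed closed cone $\CK'$ for $\rho\le\rho_0$, and that $g_\rho\in H^\al$ uniformly at the points of $\mathcal A\times(\CK'\setminus0)$, where $\al>0$. Then
\be\label{scale}
\|\langle\eta\rangle^\al\widehat{\chi g_1}\|_{L^2(\CK)}\le C\sum_\rho\rho^{2+\frac h2-a\al}.
\ee

\emph{Step 2: the patterns $(3)$ and $(3,2)$.} First let $k=3$ in Step 1, so that $h=5$. Take $\CK=\{|\eta_{c_0}|\le C|\eta_{c_1}|\}$ and $a=2$. For $\CK'$ we can take a narrow cone about $\{\eta_{c_0}=0\}$. It contains no non-zero multiple of $\dd_cP_3=(1,\tau)$, so $(V_1)$ holds. Proposition \ref{prop:key} allows any $\al<2$, and \eqref{scale} converges because $\frac92-2\al>0$.

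Now use coordinates $(c_0,c_1,z)$ on $Y$. In the pattern $(3,2)$, we choose $z$ so that the second polynomial is $\tau^2+z$. For fixed $z$, the second tangency contributes a function which is smooth in $(c_0,c_1)$, uniformly in $z$. So the preceding estimate holds uniformly in $z$. By Plancherel's theorem in $z$, the data $g$ are in $H^{2-}$ at every covector with $\eta_{c_1}\ne0$.

If $\eta_{c_1}=0$, then $\eta_z\ne0$, since we are outside $\Sigma$. In the pattern $(3)$, all $z$-derivatives of $g$ are bounded, so $g$ is microlocally smooth. In the pattern $(3,2)$, we also have $\eta_{c_0}\ne0$. It then suffices to show that $\pa_{c_0}\pa_zg\in L^q$ for all $q<2$. With $g_\e$ as in the proof of Proposition \ref{prop:key},
\[
|\pa_{c_0}\pa_zg_\e|\le C\Big(1+\int\theta_\e'(P_3(c,\tau))\dd\tau\Big)\Big(1+\int\theta_\e'(\tau^2+z)\dd\tau\Big).
\]
The second integral is at most an average of translates of $|z|^{-1/2}$. The first is an average of $c_0$-translates of $\sum_{P_3(c,\tau)=0}|3\tau^2+c_1|^{-1}$. The local integral of the $q$-th power of this sum is at most $C\iint|3\tau^2+c_1|^{1-q}\dd\tau\,\dd c_1$, which is finite for $q<2$. The two factors depend on different variables, so their product is bounded in $L^q$, independently of $\e$.

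\emph{Step 3: the pattern $(4)$.} Here $h=9$. Take $\CK=\{|\eta_{c_0}|\le C|(\eta_{c_1},\eta_{c_2})|\}$ and $a=3$, and let $\CK'$ be a narrow cone about $\{\eta_{c_0}=0\}$. On $\mathcal A$, the polynomial $P_4$ satisfies the condition of Definition \ref{def:gen}, with patterns $(2)$, $(2,2)$ and $(3)$ only. Proposition \ref{prop:key} and Step 2 allow any $\al<2$. As $\frac{13}2-3\al>0$, the first claim follows.

Finally, let $\eta_0$ be critical. By \eqref{det}, it is not in the span of $\nu_\tau$ and $\pa_\tau\nu_\tau$ at the tangency. By \eqref{prep}, this is the span of $\dd c_0$ and $\dd c_1$. (A change of the variable of integration alters $\dd_\vy f$ by a multiple of $\pa_tf=O(\tau^3)$.) So we can take $\CK=\{|\eta|\le C|\eta_{c_2}|\}$ and $a=2$, and let $\CK'$ be a narrow cone about $\pm\dd c_2$. There $(V_2)$ holds, with $V=(\tau_1\tau_2,-\tau_1-\tau_2,1)$. Proposition \ref{prop:key}, with $N=3$ and type $3$, allows any $\al<\frac52$. Since $\frac{13}2-2\al>0$, the second claim follows from \eqref{scale}.
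\end{proof}

\section{Singularities in the reconstruction}\label{sec:recon}
We can now prove our main result. The filter $\CP$ is a pseudodifferential operator on $Y$ of order $p$ with compactly supported kernel. The support condition only serves to cut off the ends of $\gamma$, and is void if $\gamma$ is closed.

\begin{theorem}\label{thm:main}
Suppose Assumption \ref{ass:curve} holds, and let $(\vx_0,\xi_0)\in(T^*X\setminus0)\setminus(N^*\s\cup\Lambda)$.
\begin{enumerate}
\item Let $2\le k\le\infty$, and suppose $k(\vy)\le k$ for all rays through $\vx_0$ with $\xi_0\Theta=0$. If $k=\infty$, assume that $\s$ is smooth. Then
\[
R^*\CP\CR\mu\in H^{(\frac32+\frac2k-p)-}\quad\text{at }(\vx_0,\xi_0).
\]
\item If $\s$ is smooth and generic, then $R^*\CP\CR\mu\in H^{(\frac52-p)-}$ at $(\vx_0,\xi_0)$.
\end{enumerate}
Without Assumption \ref{ass:curve}, both statements hold with the exponents lowered by $\frac12$.
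\end{theorem}
\begin{proof}
Let $(\vy,\eta)\in\cC(\vx_0,\xi_0)$. By Lemma \ref{lem:back}(1), this point is not in $\Sigma$. Theorem \ref{thm:data} gives $\CP\CR\mu\in H^{(1+\frac2k-p)-}$ there. Suppose that $\eta$ is critical. If $L_\vy$ is not tangent to $\s$, then $\CR\mu$ is smooth near $\vy$. Otherwise $\Theta$ is not parallel to $y'(s)$, by Assumption \ref{ass:curve}, and Theorem \ref{thm:data} gives
\[
\CP\CR\mu\in H^{(\frac32+\frac3k-p)-}\subset H^{(\frac32+\frac2k-p)-}
\]
at $(\vy,\eta)$. Lemma \ref{lem:back}(2) proves (1). For (2) we use Theorem \ref{thm:gen} in the same way. Without Assumption \ref{ass:curve}, we use only the first claims of Theorems \ref{thm:data} and \ref{thm:gen}, and apply Lemma \ref{lem:back}(2) with $\al$ lowered by $\frac12$.
\end{proof}

\begin{remark}
Only the rays over the support of $\CP$ enter the proof, so $\Lambda$ and $k$ may be computed from those rays alone. With a cutoff near a double tangent and $k=2$, we recover the bound of \cite[Corollary 7.3]{WK}. We make no claim of conormality, since the union of the double tangent rays need not be a manifold in our setting. For a non-degenerate double tangent through a ridge, \cite[Section 8]{WK} gives a better exponent than our uniform one.
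\end{remark}

\section{Sharpness}\label{sec:sharp}
We finish by showing that the exponents of Theorem \ref{thm:main} cannot be raised. The lower bounds come from a blow-up about a curve.

\begin{lemma}\label{lem:blow}
Let $g(v,z)$ be defined near $0\in\br^2\times\br$, with $|g|\le C|v|^\kappa$ for some $\kappa\ge0$. Suppose that $r^{-\kappa}g(rv,z)\to h(v,z)$ almost everywhere as $r\to0^+$, and that $z\mapsto h(\cdot,z)$ is continuous into the tempered distributions. If $\zeta\ne0$ lies in the support of the Fourier transform of $h(\cdot,0)$, then $g\notin H^{1+\kappa}$ at $(0,(\zeta,0))$.
\end{lemma}
\begin{proof}
Suppose otherwise, and cut $g$ off near $0$. Choose a Schwartz function $\phi(v)$ with $\hat\phi$ supported close to $\zeta$, and a cutoff $\chi(z)$ with small support, so that $\langle h,\phi\chi\rangle\ne0$. Put $\phi_\la=\la^{2+\kappa}\phi(\la v)\chi(z)$. By dominated convergence, $\langle g,\phi_\la\rangle\to\langle h,\phi\chi\rangle$ as $\la\to\infty$. However, $\phi_\la$ is bounded in $H^{-1-\kappa}$. Its Fourier transform is supported in $|\eta|\ge c\la$, and is rapidly decreasing in $\la$ and $\eta$ outside a small cone about $(\zeta,0)$. Hence $\langle g,\phi_\la\rangle\to0$, a contradiction.
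\end{proof}

The next result is a cone-beam counterpart, for any order of contact, of the computation of the leading singularity in \cite{K25}.

\begin{proposition}\label{prop:lower}
Let $\s$ be smooth and let $L_{\vy_0}$ be tangent to it at exactly two points $\vx_1,\vx_2$. Suppose that $\vy_0$ lies on a smooth curve $\Gamma$ of rays, each having a tangency of order exactly $k<\infty$ near each $\vx_i$. Suppose that the two corresponding covectors $\nu_1,\nu_2$ of $\Sigma$ at $\vy_0$ are independent. Let $w_i\in B$ be the jump of $\mu$ at $\vx_i$, and assume that $w_1$ and $w_2$ have non-zero covariance for the probability measure proportional to $Pe^{-R\mu(\vy_0)}\dd E$. Then $\CR\mu\notin H^{1+\frac2k}$ at $(\vy_0,\zeta_1\nu_1+\zeta_2\nu_2)$ whenever $\zeta_1\zeta_2\ne0$.
\end{proposition}
\begin{proof}
Let $f$ be as in Section \ref{sec:gen}, and let $z$ be a function on $Y$ which is a coordinate along $\Gamma$. The parameters $t_i(z)$ of the tangencies are simple zeros of $\pa_t^{k-1}f$, so they are smooth. The functions $v_i=f(\vy,t_i(z))$ vanish on $\Gamma$, and we may normalize $\nu_i=\dd v_i$. Thus $(v_1,v_2,z)$ are coordinates, and
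\[
f(\vy,t_i(z)+\tau)=v_i+a_i(z)\tau^k+O(|\tau|^{k+1}+|v||\tau|),\qquad a_i\ne0 .
\]
We can write $R\mu=u_0+u_1+u_2$, where $u_0$ is smooth and
\[
u_i=\int w_i(\vy,\tau)\,[\theta(f(\vy,t_i+\tau))-\theta(a_i\tau^k)]\,\dd\tau,\qquad w_i(\vy_0,0)=w_i.
\]
The integrand vanishes for $|\tau|\ge C|v|^{1/k}$. So $u_i=O(|v|^{1/k})$, and $r^{-1/k}u_i(rv,z)$ tends to $w_i(0,z,0)\,h_i(v_i,z)$, where
\[
h_i(v_i,z)=\int[\theta(v_i+a_i(z)\tau^k)-\theta(a_i(z)\tau^k)]\,\dd\tau .
\]
The function $g_0=G(u_0)+DG(u_0)(u_1+u_2)$ is microlocally smooth at our covector, by Proposition \ref{prop:key}. By Taylor's formula, $g_1=\CR\mu-g_0$ satisfies the hypotheses of Lemma \ref{lem:blow} with $\kappa=2/k$ and
\[
h(\cdot,0)=\frac12\sum_{i,j}D^2G(R\mu(\vy_0))[w_i,w_j]\,h_ih_j .
\]
The terms with $i=j$ have Fourier transforms supported on the axes. The coefficient of $h_1h_2$ is minus the covariance. Each $h_i$ is real, non-zero and homogeneous of degree $1/k\in(0,1)$ in $v_i$. So its Fourier transform is a non-zero multiple of $|\zeta_i|^{-1-1/k}$ on each half-line, and Lemma \ref{lem:blow} applies.
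\end{proof}

\begin{remark}
For $k=2$, the geometric hypotheses hold under the assumptions of \cite[Theorem 7.2]{WK}. By Lemma \ref{lem:back}(3), the order $-\frac{13}4+p$ in that theorem is exact wherever the filter is elliptic and the covariance is non-zero. In particular, Theorem \ref{thm:main}(2) is sharp. For two bodies of the same material in air, the covariance is, up to sign, the variance of the attenuation over the spectrum.
\end{remark}

\begin{theorem}\label{thm:sharp}
Let $2\le k\le\infty$, and let $\Phi\in B$ be positive and not constant. There are a segment $\gamma$, a smoothly bounded set $\Omega$ and a covector $(\vx_0,\xi_0)$ such that $\mu=\Phi\mathbf 1_\Omega$ satisfies the hypotheses of Theorem \ref{thm:main}(1), and
\[
R^*\CP\CR\mu\notin H^{\frac32+\frac2k-p}\quad\text{at }(\vx_0,\xi_0)
\]
for every $\CP$ which is elliptic on $\cC(\vx_0,\xi_0)$.
\end{theorem}
\begin{proof}
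Let $y(s)=(0,s,0)$, $\vx_0=(3,0,0)$ and $\xi_0=\dd x_2$. We take $\Omega$ compactly contained in $\{\frac12<x_1<\frac52\}$, so that Assumption \ref{ass:curve} holds. Parameterize the rays by $t\mapsto(t,s+at,zt)$. The set $\cC(\vx_0,\xi_0)$ consists of the single non-critical covector $\eta_0=\dd s+3\,\dd a$ over $s=a=z=0$. Also $(\vx_0,\xi_0)\notin N^*\s\cup\Lambda$. By Lemma \ref{lem:back}(3), it suffices to arrange that $\CR\mu\notin H^{1+2/k}$ at $\eta_0$.

For finite $k$, let $\Omega$ be given by $x_2>(x_1-j)^k$ near $(j,0,0)$ for $j=1,2$, and let its boundary be transversal to the $x_1$-axis elsewhere. Proposition \ref{prop:lower} applies with $\Gamma=\{s=a=0\}$ and $\nu_j=\dd s+j\,\dd a$. Indeed, $\eta_0=2\nu_2-\nu_1$, and the covariance is the variance of $\Phi$.

For $k=\infty$, let $\Omega$ be convex and given by $x_2>\phi(x_1)$ near the segment $[1,2]\times\{(0,0)\}$. Here $\phi\ge0$ is smooth and convex and vanishes exactly on $[1,2]$. The function $\Psi(\ell)=G(\ell\Phi)$ has $\Psi''<0$. As $r\to0^+$, for almost every $(s,a)$,
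\[
\CR\mu(rs,ra,z)\to\Psi\big(\sqrt{1+z^2}\,\ell(s,a)\big),\qquad \ell(s,a)=|\{t\in[1,2]:s+at>0\}|.
\]
The function $h=\Psi\circ\ell$ satisfies
\[
\pa_sh=\int_1^2[\Psi'(2-t)\theta(a)+\Psi'(t-1)\theta(-a)]\,\delta(s+at)\,\dd t .
\]
Hence, for $\zeta$ near $(1,3)$,
\[
\hat h(\zeta)=-\frac1{\zeta_1}\int_1^2\frac{\Psi'(2-t)-\Psi'(t-1)}{\zeta_2-t\zeta_1}\,\dd t .
\]
The numerator is odd about $t=\frac32$ and positive for $t>\frac32$, and $1/(3-t)$ is strictly increasing. So $\hat h(1,3)<0$, and Lemma \ref{lem:blow} with $\kappa=0$ completes the proof.
\end{proof}

Thus, with the usual choice $p=1$, a flat face can produce an artifact which is not in $H^{1/2}$, exactly like a jump of $\mu$. Our last example shows that the loss in the final assertion of Theorem \ref{thm:main} does occur.\vspace{2mm}

\noindent{\bf Example.} Let $k<\infty$ and $y(s)=(s,0,0)$, $-1<s<0$. Let $\mu=\Phi\mathbf 1_\Omega$ as above, but with $\Omega$ given by $x_2>(x_1-1)^k$ near $(1,0,0)$ and by $x_3>(x_1-2)^k$ near $(2,0,0)$. Assumption \ref{ass:curve} fails. Take $\vx_0=(3,0,0)$ and $\xi_0=\dd x_2+\dd x_3$, so that $(\vx_0,\xi_0)\notin N^*\s\cup\Lambda$. The rays along the $x_1$-axis form a curve $\Gamma$ as in Proposition \ref{prop:lower}. Let $\psi\ge0$ be a cutoff near a point of $\Gamma$, and split $\CR\mu=g_0+g_1$ as in that proof. Then $R^*(\psi g_0)$ is microlocally smooth at $(\vx_0,\xi_0)$.

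On the ray from $y(s)$ through $\vx$ we have, to first order in $(x_2,x_3)$,
\[
v_j=x_{j+1}\,\frac{j-s}{x_1-s},\qquad j=1,2.
\]
So $R^*(\psi g_1)$ satisfies the hypotheses of Lemma \ref{lem:blow} in the variables $v=(x_2,x_3)$ and $z=x_1-3$, with $\kappa=2/k$. Its limit at $z=0$ is the sum of a function of $x_2$, a function of $x_3$, and a multiple of $h_1(x_2)h_2(x_3)$. This multiple is non-zero, since it is minus the integral in $s$ of the variance of $\Phi$ against a non-negative, non-zero weight. Therefore $R^*(\psi\CR\mu)\notin H^{1+2/k}$ at $(\vx_0,\xi_0)$.

\begin{thebibliography}{99}
\bibitem{CCW} A. Carbery, M. Christ and J. Wright. Multidimensional van der Corput and sublevel set estimates. \emph{J. Amer. Math. Soc.} 12 (1999), 981--1015.
\bibitem{Chi} H. Chihara. Geodesic X-ray transform and streaking artifacts on simple surfaces or on spaces of constant curvature. arXiv:2402.06899.
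\bibitem{DLR} R. Diaz, Q.-N. Le and S. Robins. Fourier transforms of polytopes, solid angle sums, and discrete volume. arXiv:1602.08593.
\bibitem{vdD} L. van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.
\bibitem{FLU} D. Finch, I.-R. Lan and G. Uhlmann. Microlocal analysis of the X-ray transform with sources on a curve. In \emph{Inside Out}, MSRI Publ. 47, Cambridge University Press, 2003.
\bibitem{GU} A. Greenleaf and G. Uhlmann. Nonlocal inversion formulas for the X-ray transform. \emph{Duke Math. J.} 58 (1989), 205--240.
\bibitem{H1} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Springer, 1983.
\bibitem{H4} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators IV}. Springer, 1985.
\bibitem{K99} A. Katsevich. Cone beam local tomography. \emph{SIAM J. Appl. Math.} 59 (1999), 2224--2246.
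\bibitem{K25} A. Katsevich. Analysis of beam hardening streaks in tomography. arXiv:2505.03095.
\bibitem{PUW} B. Palacios, G. Uhlmann and Y. Wang. Quantitative analysis of metal artifacts in X-ray tomography. \emph{SIAM J. Math. Anal.} 50 (2018), 4914--4936.
\bibitem{PCS} H. S. Park, J. K. Choi and J. K. Seo. Characterization of metal artifacts in X-ray computed tomography. \emph{Comm. Pure Appl. Math.} 70 (2017), 2191--2217.
\bibitem{PR} A. Parusi\'nski and A. Rainer. Optimal Sobolev regularity of roots of polynomials. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 51 (2018), 1343--1387.
\bibitem{WZ} Y. Wang and Y. Zou. Streak artifacts from nonconvex metal objects in X-ray tomography. \emph{Pure Appl. Anal.} 3 (2021), 295--318.
\bibitem{WH} J. W. Webber and S. Holman. Microlocal analysis of a non-linear cone transform and applications to Compton camera imaging. arXiv:2608.03909.
\bibitem{WK} J. W. Webber and A. Katsevich. Microlocal analysis of non-linear artifacts in cone beam CT. arXiv:2608.19233.
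\bibitem{YC} Y. Yomdin and G. Comte. \emph{Tame Geometry with Application in Smooth Analysis}. Lecture Notes in Math. 1834, Springer, 2004.
\end{thebibliography}

\end{document}
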